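\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
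\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dK}{\mathbf{d}_{\mathrm{Kol}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\aut}{aut}

\title{Fluctuations and maximum likelihood in\\ sparse exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluctuation theory of exponential random graph models (ERGMs) with general subgraph interactions has
so far been confined to dense graphs. Its main conclusion, that all subgraph counts follow the edge count,
does not tell us whether the parameters can be recovered from an observed network.
We study ERGMs of edge density $n^{-\alpha}$, with arbitrary connected motifs and interactions of either
sign, for every $\alpha>0$ below the $2$-density threshold. We require the models to be locally stable,
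either on their own or after restriction to a metastable well.
When the mean-field problem has a nondegenerate constant maximizer, we find the leading-order variance
of \emph{every} polynomial statistic of bounded degree, and we prove a central limit theorem whenever the
standard deviation exceeds the expected derivatives by a power of $n$. For edge counts, degrees, and all
subgraph counts above their appearance thresholds, we obtain the convergence rates of independent edges
up to a factor $n^\eps$.

We then show that the maximum likelihood estimator computed from a single graph is consistent, in every
phase, provided that each motif with $\sv$ vertices and $\se$ edges satisfies $\sv-4<\alpha(\se-2)$.
In the homogeneous phase it is asymptotically normal, and the usual standard errors and likelihood ratio
test are valid. The threshold is sharp: if the family of motifs is closed under taking connected
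subgraphs and the inequality fails, then no consistent estimator exists.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{exponential random graph model} (ERGM) gives each simple graph $x$ on $[n]$ a probability
\begin{equation}
  \P[X=x]\propto p^{\sE(x)}\exp(H(x)),
\end{equation}
where $\sE(x)$ is the number of edges and the \emph{Hamiltonian} $H$ is a linear combination of subgraph
counts. These models go back to Frank and Strauss \cite{FS}. They are routinely fitted by maximum
likelihood to one observed network, and the results are reported with Gaussian standard errors.

Justifying this procedure is a problem about the fluctuations of subgraph counts. A detailed fluctuation
theory now exists \cite{FLSZ,Win,MW,LLLa}, but it falls short of this goal in two ways. First, it concerns
dense graphs, while observed networks are usually sparse. Second, it shows that every subgraph count is, to
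leading order, a multiple of the edge count. The Fisher information then has rank one at leading order.
All but one of the parameters must be read from linear combinations of counts in which the leading terms
cancel, possibly to high order.
\begin{center}\textbf{This article addresses both points, through three results.}\end{center}
\begin{enumerate}
\item For sparse ERGMs in the homogeneous phase, down to the $2$-density threshold, we give a variance
formula with small \emph{relative} error for every polynomial statistic, regardless of cancellations.
\item We prove a central limit theorem (CLT) for general polynomial statistics of these models, and
quantitative CLTs for the edge count, vertex degrees and all subgraph counts.
\item We prove consistency and asymptotic normality of the maximum likelihood estimator (MLE) of the full
parameter vector, and locate the density at which consistent estimation becomes impossible.
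\end{enumerate}

\subsection{Problem setup and related works}

\subsubsection{Definition of the Hamiltonian}

Fix pairwise non-isomorphic connected graphs $G_0,\dots,G_K$, the \emph{motifs}. Here $K\ge1$, $G_0$ is an
edge, and the others have at least two edges. Fixed graphs and their subgraphs are always taken to be
nonempty and without isolated vertices. A graph $G$ has $\sv_G$ vertices and $\se_G$ edges, abbreviated to
$\sv_j,\se_j$ for $G_j$, and $\sd_\rho$ is the degree of its vertex $\rho$. Throughout,
\begin{equation}\label{eq:alpha}
  p=n^{-\alpha},\qquad 0<\alpha<\frac1{m_2},\qquad
  m_2=\max\Big\{\frac{\se_F-1}{\sv_F-2}: F\subseteq G_j\text{ for some }j,\ \se_F\ge2\Big\}.
\end{equation}
Thus $\alpha<1$ for trees and $\alpha<\frac12$ for the triangle. Let $\sN_G(x)$ count the injective
homomorphisms from $G$ to $x$, put $\Psi_G=n^{\sv_G}p^{\se_G}$, and for $\beta\in\R^{K+1}$ define
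\begin{equation}
  T_j=\frac{n^2p}{\Psi_{G_j}}\,\sN_{G_j},\qquad H_\beta=\beta\cdot T=\sum_{j=0}^K\beta_jT_j .
\end{equation}
We identify a graph with its edge set in $\cE=\binom{[n]}2$ and with its indicator vector, and write
$\partial_ef(x)=f(x\cup e)-f(x\setminus e)$. With this scaling $\partial_eT_j$ has order one on
$\cG(n,p)$, so each motif can change the edge density by a constant factor. Condition \eqref{eq:alpha}
says that $\partial_eT_j$ is a sum of many small contributions, which fails at $\alpha=1/m_2$.

Some restriction on $\beta$ is needed, since a positive triangle coefficient by itself makes the graph
dense. We use the notion of local stability from the theory of point processes, and we also allow a cap.
For $L\in(0,\infty]$ let
\begin{equation}
  \cA=\{x:\partial_eT_j(x)\le2\se_jL^{\se_j-1}\text{ for all }e\in\cE,\ j\ge1\},\qquad
  \mu_\beta(x)=\frac{p^{\sE(x)}\exp(H_\beta(x))\,\mathbf 1_\cA(x)}{Z(\beta)}.
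\end{equation}
For $L=\infty$ this is the classical ERGM in rescaled coordinates. A finite $L$ plays the part of
conditioning on a metastable well, as in \cite{BNN,Win}. We keep $L$ fixed and let $X\sim\mu_\beta$.

\begin{definition}
Put $\mathfrak m(\beta)=\limsup_n\max_{e\in\cE,\,x\in\cA}\partial_eH_\beta(x)$. The set $\Theta$ of
\emph{locally stable} parameters is the interior of $\{\mathfrak m<\log L\}$. A \emph{ceiling} for
$\beta\in\Theta$ is a number $L_0$ with $\exp(\mathfrak m(\beta))<L_0<L$.
\end{definition}

\subsubsection{Macroscopic behavior}\label{sec:macro}

Let $I(s)=s\log s-s+1$, and let $\mathsf t(G,W)$ be the homomorphism density of $G$ in a bounded symmetric
function $W\ge0$ on $[0,1]^2$. The sparse form of the Chatterjee--Diaconis functional \cite{CD} is
\[
  \cF(W)=\sum_j\beta_j\,\mathsf t(G_j,W)-\frac12\int_{[0,1]^2}I(W).
\]
For $w>0$ we also set
\begin{gather*}
  \cF_w(s)=\sum_j\beta_j\sum_{\rho\in V(G_j)}w^{\se_j-\sd_\rho}s^{\sd_\rho}-I(s),\\
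  \gamma_0=2\sum_j\beta_j\se_j(\se_j-1)w^{\se_j-1},\qquad
  \gamma_1=\sum_j\beta_jw^{\se_j-1}\sum_{\rho\in V(G_j)}\sd_\rho(\sd_\rho-1).
\end{gather*}
The function $\cF_w(s)$ is the free energy of one vertex of degree $snp$ in a graph of density $wp$.

\begin{definition}
A parameter $\beta\in\Theta$ is \emph{regular} if there are a ceiling $L_0$ and $w\in(0,L_0)$ such that
\begin{enumerate}[label=(R\arabic*),nosep]
\item the constant $w$ is the unique maximizer of $\cF$ among all $W$ with $0\le W\le L_0$;
\item $w$ is the unique maximizer of $\cF_w$ on $[0,L_0]$;
\item $\gamma_0<1$ and $\gamma_1<1$.
\end{enumerate}
In this case we write $q=wp$.
\end{definition}

Condition (R1) is replica symmetry. Changing $W$ on a thin strip, or by a constant, shows that it already
forces $\cF_w\le\cF_w(w)$ and $\gamma_0,\gamma_1\le1$. So (R2) and (R3) only exclude ties. The following
parameters are regular, as we check in Section \ref{sec:examples}.
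\begin{enumerate}[label=(\roman*)]
\item \emph{Ferromagnetic wells.} Take any motifs and $\beta_1,\dots,\beta_K\ge0$. Suppose that
$\log s=2\sum_j\beta_j\se_js^{\se_j-1}$ has a root, and that $\gamma_0<1$ at the smallest root $w$.
Let $L$ be slightly larger than $w$.
\item \emph{Repulsion of any strength.} Take $L=\infty$, $\beta_1,\dots,\beta_K<0$, and motifs satisfying
Sidorenko's inequality, such as trees, even cycles and complete bipartite graphs.
\item \emph{Attractive triangles without a cap.} Take $L=\infty$, and let $G_1$ be the triangle and $G_2$
be $K_4$ minus an edge. Every $\beta$ with $\beta_2<0$ lies in $\Theta$. It is regular if
$\beta_1^2\le|\beta_2|$ and $|\beta_2|$ is small enough in terms of $\beta_0$.
\end{enumerate}

\subsubsection{Central limit theorems}

For dense ferromagnetic ERGMs, Fang, Liu, Shao and Zhao \cite{FLSZ} proved quantitative CLTs at high
temperature. Our starting point is the work of Winstein \cite{Win}, who reached low temperature and
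treated degrees and local counts; see \cite{MW} for phase coexistence. Liu, Liu and Lu \cite{LLLa}
obtained optimal rates at high temperature and allowed weak negative interactions. Critical fluctuations
are studied in \cite{MX,LSSX,MZ}. The noncritical results rely on monotonicity or on a Dobrushin
condition, and neither is available in general here.

For sparse graphs, most of what is known concerns the exponential scale. Cook and Dembo \cite{CoD}
describe planted cliques and hubs under a different normalization. Repulsive models are related to lower
tails, where Kozma and Samotij \cite{KS} justified the mean-field approximation down to the $2$-density
threshold. Symmetry can break in that problem \cite{Chin,HL}, and the approximation has to be modified at
the threshold \cite{JPPS,KP}.

The closest fluctuation result is the recent paper \cite{LLLb} on the sparse edge--two-star--triangle
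model. For growing degrees, it proves normal approximations for the edge count and for subgraph counts
that follow it. It assumes that the two-star penalty is below an explicit bound, and its triangle reward is
too weak to affect the density at leading order. It also covers bounded mean degree, which we do not.

\subsubsection{Estimation}

Chatterjee and Diaconis \cite{CD} showed that many parameters of a dense ERGM share the same graph limit,
and Shalizi and Rinaldo \cite{SR} showed that typical ERGMs are not projective. Both findings cast doubt on
estimation from one graph. Positive results cover models with block or subpopulation structure
\cite{SchS,StS} and models built from degrees \cite{Muk,MX}; see also \cite{Deb} for pseudolikelihood.
The likelihood expansion of \cite{LLLa} captures the rank-one leading term of the information in dense
models. We know of no earlier proof that the full MLE is asymptotically normal in an exchangeable ERGM with
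a triangle interaction.

\subsection{Statement of results}

A \emph{polynomial} is a function $f(x)=\sum_{B\subseteq\cE}f_Bx^B$, where $x^B=\prod_{e\in B}x_e$. Its
coefficients may depend on $n$ in any way, but its degree is always bounded independently of $n$. The same
formula defines $f$ on $\R^\cE$. Write $\partial_C=\prod_{e\in C}\partial_e$ and
\begin{equation}
  \av f_C=\sum_{B\supseteq C}|f_B|\,p^{|B|-|C|},\qquad \av f=\av f_\varnothing,\qquad
  D(f)=\max_{C\ne\varnothing}\av f_C .
\end{equation}
For nonnegative coefficients, $\av f$ is the mean of $f$ on $\cG(n,p)$ and $D(f)$ is its largest expected
derivative. Below, $c$ is a positive constant and $\eps>0$ is arbitrary but fixed. Implied constants may
depend on the model, on $\eps$ and on the degree.

\subsubsection{Fluctuations}

Let $P_0$ and $P_1$ be the orthogonal projections of $\R^\cE$ onto the constant vectors and onto the
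vectors $(h_u+h_v)_{uv\in\cE}$ with $\sum_uh_u=0$. Define
\begin{equation}
  \Gamma=(\Id-\gamma_0P_0-\gamma_1P_1)^{-1}
  =\Id+\frac{\gamma_0}{1-\gamma_0}P_0+\frac{\gamma_1}{1-\gamma_1}P_1 .
\end{equation}

\begin{theorem}\label{thm:var}
Let $\beta$ be regular and let $f$ be a polynomial. Define the tensors
$a_k(e_1,\dots,e_k)=\E[\partial_{e_1}\cdots\partial_{e_k}f(X)]$. Then
\[
  \Var f(X)=\big(1+O(n^{-c})\big)\sum_{k\ge1}\frac{q^k}{k!}\,a_k^\top\Gamma^{\otimes k}a_k .
\]
In particular, $\Var f(X)\asymp\sum_{F\ne\varnothing}p^{|F|}\big(\E[\partial_Ff(X)]\big)^2$.
\end{theorem}

This is the variance formula of a Gaussian vector with covariance $q\Gamma$. It serves here as the
orthogonal decomposition \cite{Jan94} does for $\cG(n,p)$. The comparison of subgraph counts with the edge
count in \cite{FLSZ,Win} corresponds to the case where the term $k=1$ dominates.

Let $\kappa_k$ denote the $k$th cumulant. Write $\dK(f)$ for the Kolmogorov distance between
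$\cN(0,1)$ and the law of $f(X)$ standardized by its mean and standard deviation.

\begin{theorem}\label{thm:clt}
Let $\beta$ be regular and let $f$ be a polynomial with $\sigma^2=\Var f(X)>0$.
\begin{enumerate}[label=(\alph*),nosep]
\item For each fixed $k\ge2$, we have $|\kappa_k(f(X))|\lesssim n^\eps\av fD(f)^{k-1}$.
\item If $\sigma\ge n^\eps D(f)$, then $(f(X)-\E f(X))/\sigma\to\cN(0,1)$ in law and in all moments.
\item We have $\dK(f)\lesssim n^\eps\av fD(f)^2/\sigma^3$.
\end{enumerate}
\end{theorem}

Part (b) fails for $\eps=0$: the polynomial $(\sE-\E\sE(X))^2$ has $\sigma\asymp D(f)$ and a chi-square
limit.

\begin{corollary}\label{cor:counts}
Let $\beta$ be regular, let $v\in[n]$, let $G$ be any fixed graph, and put
$\Phi_G=\min_{F\subseteq G}\Psi_F$. Then
\begin{align*}
  \Var\sE(X)&\sim\frac{\binom n2q}{1-\gamma_0}, & \dK(\sE)&\lesssim n^\eps(n^2p)^{-1/2},\\
  \Var\deg_v(X)&\sim\frac{nq}{1-\gamma_1}, & \dK(\deg_v)&\lesssim n^\eps(np)^{-1/2},\\
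  \Var\sN_G(X)&\asymp\Psi_G^2/\Phi_G, & \dK(\sN_G)&\lesssim n^\eps\Phi_G^{-1/2}.
\end{align*}
\end{corollary}

The first two rates are optimal up to $n^\eps$, because the variables are integer-valued. The last line
extends Ruci\'nski's CLT \cite{Ruc}, with the rate familiar from independent edges \cite{BKR}. It includes
graphs $G$ whose counts do not follow the edge count.

\subsubsection{Maximum likelihood}

Let $\hat\beta$ maximize $\ell(b)=\log\mu_b(X)$ over $b\in\R^{K+1}$, and let $\cI(b)=\Cov_b(T(X))$ be the
Fisher information. Set $r_n^2=\min_jn^4p^2/\Psi_{G_j}$. This is a power of $n$, and it diverges exactly
when
\begin{equation}\label{eq:threshold}
  \sv_j-4<\alpha(\se_j-2)\qquad\text{for all }j.
\end{equation}

\begin{theorem}\label{thm:mle}
Assume \eqref{eq:threshold}.
\begin{enumerate}[label=(\alph*)]
\item For every $\beta\in\Theta$ and $A>0$, with probability $1-O(n^{-A})$ the MLE exists, is unique, and
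satisfies $|\hat\beta-\beta|\le r_n^{-1}\log n$.
\item If $\beta$ is regular, then $\cI(\beta)^{-1/2}\cI(\hat\beta)\cI(\beta)^{-1/2}\to\Id$ in probability,
$r_n(\hat\beta-\beta)$ is tight, and
\[
  \cI(\beta)^{1/2}(\hat\beta-\beta)\Longrightarrow\cN(0,\Id),\qquad
  2\big(\ell(\hat\beta)-\ell(\beta)\big)\Longrightarrow\chi^2_{K+1}.
\]
\end{enumerate}
\end{theorem}

Part (a) assumes nothing about the maximizers of $\cF$, so it includes critical points, phase coexistence
and broken symmetry. Part (b) justifies the standard errors $(\cI(\hat\beta)^{-1})_{jj}^{1/2}$.
The next result shows that neither the rate nor the threshold can be improved.

\begin{theorem}\label{thm:lower}
Suppose that every connected subgraph of a motif is isomorphic to a motif, and let $\beta$ be regular.
Every neighborhood of $\beta$ supports a probability density $\pi$, independent of $n$, such that all
estimators $\tilde\beta$ satisfy
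\[
  \int\E_b\big[\min\{|\tilde\beta(X)-b|^2,1\}\big]\,\pi(b)\,db\gtrsim\min\{r_n^{-2},1\}.
\]
In particular, if \eqref{eq:threshold} fails, then no estimator is consistent on any neighborhood of $\beta$.
\end{theorem}

Condition \eqref{eq:threshold} always holds for motifs with at most four vertices. For larger motifs,
\emph{sparsity helps}. For example, the model with all stars of up to $k\ge4$ edges can be consistently
estimated near a regular parameter if and only if $\alpha>(k-3)/(k-2)$.

We do not treat $\alpha\ge1/m_2$, and at non-regular parameters we prove consistency but no limit law.

\subsection{Proof ideas}

\subsubsection{A local law}

The odds that the edge $e$ is present, given all other edges and ignoring the cap, are
$\lambda_e(x)=p\exp(\partial_eH(x))$. Our first step controls all of them at once.

\begin{proposition}\label{prop:local}
If $\beta$ is regular, then $\max_e|\lambda_e(X)/q-1|\lesssim n^{-c}$ with probability $1-O(n^{-A})$, for
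every $A$.
\end{proposition}

We show that the vector $\lambda(X)$ nearly solves the mean-field equation in every coordinate, in the
spirit of \cite{Cha,EG}. It also nearly maximizes the free energy, because it can be computed from a small
random sample of the edges. Revealing a small set of edges is also central to \cite{KS}. The same
argument, applied to the edges at one vertex, excludes exceptional vertices. This takes the place of the
cavity argument of \cite{BNN}.

\subsubsection{Correlation equations}

The moments of the variables $X_e/q-1$ satisfy a hierarchy of linear equations of Kirkwood--Salsburg type
\cite{Rue}. The hierarchy is not a contraction. However, the local law makes moments of high order smaller
than any prescribed power of $n$, so it can be truncated. What remains is nearly block triangular, and
(R3) makes its diagonal blocks invertible. A similar use of a priori bounds appears in the analysis of loop
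equations for matrix models \cite{BG}. The argument tolerates tilts with coefficients in a Banach algebra,
which gives both characteristic functions and absolute sums of cumulants.

\subsubsection{From cumulants to estimation}

A normalized combination of counts may have variance as small as $n^\eps$, while our bound on its cumulants
is of order $n^{2+\eps}p$. This is useless for the third cumulant. But the exponent does not grow with the
order, so all sufficiently high standardized cumulants vanish, and a theorem of Janson \cite{Jan88} then
gives normality. We therefore never need to identify which terms cancel. The required lower bound on the
variance comes from a reverse Poincar\'e inequality, which holds in every phase.

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains basic estimates and checks the examples. Section \ref{sec:local} proves
the local law, and Section \ref{sec:corr} solves the correlation equations. The fluctuation results are
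proved in Section \ref{sec:clt} and the results on estimation in Section \ref{sec:mle}.

\section{Basic properties of the model}\label{sec:prelim}

We fix some conventions, compare $X$ with an Erd\H os--R\'enyi graph, and linearize the interaction.

\subsection{Conventions}\label{sec:conv}

\emph{Bounded} means bounded independently of $n$; for a set of edges it refers to the cardinality.
A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \emph{overwhelmingly} if
its complement has negligible probability. Our estimates are uniform in the edges and polynomials involved,
so we may intersect polynomially many such events. The exponent $c>0$ may decrease from line to line.
Unlike implied constants, it never depends on $A$ or $\eps$, nor on auxiliary moment and truncation orders.
The norm of a matrix is its largest absolute row sum.

From now on $X\sim\mu_{\beta_n}$ and $H=H_{\beta_n}$, for an arbitrary sequence $\beta_n\to\beta\in\Theta$.
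If $\beta$ is regular, then (R1) gives
\begin{equation}\label{eq:fixed}
  \log w=2\sum_j\beta_j\se_jw^{\se_j-1}.
\end{equation}
Since $\gamma_0\ne1$, the same equation for $\beta_n$ has a root $w_n\to w$, and we set $q=w_np$. We define
$\gamma_0,\gamma_1,\Gamma$ using $(\beta_n,w_n)$, but $\cF,\cF_w$ using $(\beta,w)$. All the fluctuation
results will be proved in this generality. This gives local uniformity: a quantity that stays bounded along
every sequence $\beta_n\to\beta$ is uniformly bounded on some fixed ball around $\beta$ for large $n$, since
otherwise we could select an offending sequence.

\subsection{Stochastic domination}

Regard a nonempty set $C\subseteq\cE$ as a graph. Counting the embeddings whose image contains $C$ gives
\begin{equation}\label{eq:count}
  \av{\sN_G}\le\Psi_G,\qquad \av{\sN_G}_C\lesssim\Psi_G/\Psi_C,
\end{equation}
and $\av{\sN_G}_C=0$ unless $C$ is isomorphic to a subgraph of $G$. By \eqref{eq:alpha}, a subgraph $F$ of a
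motif with $\se_F\ge2$ has $\Psi_F\ge n^{2+c}p$. Hence
\begin{equation}\label{eq:H}
  \av H\lesssim n^2p,\qquad \av H_{\{e\}}\lesssim1,\qquad \av H_C\lesssim n^{-c}\quad(|C|\ge2),
\end{equation}
and likewise for each $T_j$. Call a polynomial $f$ \emph{spread} if $\av f\lesssim1$ and
$D(f)\lesssim n^{-c}$. Thus $\partial_eH$ and $\partial_eT_j$ are spread. Write $f^\#=\sum_B|f_B|x^B$.

We use the Kim--Vu inequality \cite{KV} in the following form. Let $g$ be a polynomial with nonnegative
coefficients in at most $n^2$ independent Bernoulli variables, and let
$E'=\max_{C\ne\varnothing}\E\partial_Cg$. Then, overwhelmingly,
\begin{equation}\label{eq:KV}
  |g-\E g|\le n^\eps\sqrt{E'\max\{\E g,E'\}} .
\end{equation}

Fix a ceiling $L_0$, namely the one in (R1) and (R2) when $\beta$ is regular. For large $n$ we have
$\partial_eH\le\log L_0$ on $\cA$. To see this, write $\beta_n=(1-t_n)\beta+t_nb_n$, with $t_n\to0$ and
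$b_n$ in a fixed simplex in $\Theta$, and use the convexity of $b\mapsto\max_{e,x}\partial_eH_b(x)$.
So each edge has conditional probability at most $L_0p$. Revealing the edges one at a time, we can couple
$X\subseteq Y\sim\cG(n,L_0p)$.

\begin{lemma}\label{lem:dom}
Let $f$ be a polynomial. Overwhelmingly, every graph $x$ within a given bounded Hamming distance of $X$ lies
in $\cA$ and satisfies $f^\#(x)\lesssim\av f+n^\eps D(f)$. The same holds with $X$ replaced by any random
graph dominated by $Y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
By \eqref{eq:KV}, overwhelmingly $f^\#(Y)\le(1+o(1))\E f^\#(Y)+n^\eps D(f)$ and
$\partial_Cf^\#(Y)\le n^\eps D(f)$ for all $C\ne\varnothing$. If $x\subseteq Y\cup S$ with $S$ bounded, then
\[
  f^\#(x)\le\sum_{C\subseteq S}\partial_Cf^\#(Y)\le(1+o(1))\E f^\#(Y)+O(n^\eps D(f)).
\]
This proves the bound. For $f=\partial_eT_j$ and small $\eps$, the right side is at most
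$2\se_jL_0^{\se_j-1}+o(1)$. Since $L_0<L$, it follows that $x\in\cA$.
\end{proof}

Apply the lemma to the derivatives of $H$. Overwhelmingly, for all $x,x'$ within bounded distance of $X$,
\begin{equation}\label{eq:good}
  \lambda_e(x)\asymp p,\qquad \frac{\lambda_e(x)}{\lambda_e(x')}=1+O(n^{-c}),\qquad
  |\partial_CH(x)|\lesssim n^{-c}\quad(|C|\ge2).
\end{equation}
Moreover, let $F\subseteq\cE$ be bounded. On an overwhelming event determined by $X\setminus F$, these
bounds hold for every choice of the edges in $F$, and the conditional law of those edges is proportional to
\begin{equation}\label{eq:DLR}
  \prod_{e\in F}\lambda_e(X\setminus F)^{x_e}\;
  \exp\Big(\sum_{C\subseteq F,\ |C|\ge2}\partial_CH(X\setminus F)\,x^C\Big).
\end{equation}
In particular $\E X^F\asymp p^{|F|}$. We will use \eqref{eq:DLR} only to integrate variables bounded by a
power of $n$, so the exceptional event always contributes a negligible error.

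\subsection{The linearized interaction}

\begin{lemma}\label{lem:J}
Let $\beta$ be regular and put $J_{ee'}=q\,\partial_e\partial_{e'}H(q\mathbf1)$. Then
$\|J-\gamma_0P_0-\gamma_1P_1\|\lesssim1/n$. The matrix $\Id-J$ has a bounded inverse, and this remains true
after the rows and columns in a bounded set are deleted.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:J}]
Let $s_j=\sum_{\rho\in V(G_j)}\sd_\rho(\sd_\rho-1)$. Up to a factor $1+O(1/n)$, two given adjacent edges
are used by $s_jn^{\sv_j-3}$ embeddings of $G_j$, and two given disjoint edges by
$4(\se_j(\se_j-1)-s_j)n^{\sv_j-4}$ embeddings. So $J_{ee'}$ equals $\gamma_1/n+O(n^{-2})$ in the first case
and $(2\gamma_0-4\gamma_1)/n^2+O(n^{-3})$ in the second, while $J_{ee}=0$. The entries of $P_0$ and $P_1$ are
$1/\binom n2$ and $(|e\cap e'|-4/n)/(n-2)$. This proves the first claim and shows that
$\|\Gamma\|\lesssim1$. Hence $(\Id-J)^{-1}=\Gamma+O(1/n)$.

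Replacing boundedly many columns of $J$ by zero changes it by $O(1/n)$ in norm. After this change $\Id-J$
is block triangular, and the submatrix in the last claim is one of its diagonal blocks.
\end{proof}

\subsection{The examples}\label{sec:examples}

We verify the examples of Section \ref{sec:macro}. Let $h(s)=\sum_j\beta_js^{\se_j}$.

(i) The function $2h'(s)-\log s$ is positive on $(0,w)$ and has derivative $(\gamma_0-1)/w<0$ at $w$.
Choose $L>w$ so that it is negative on $(w,L]$. Then $\mathfrak m(\beta)\le2h'(L)<\log L$, and $\mathfrak m$
is continuous because $L<\infty$. Thus $\beta\in\Theta$, with a ceiling above $w$. H\"older's inequality
$\mathsf t(G_j,W)\le\int W^{\se_j}$ gives $\cF(W)\le\int(h-I/2)(W)$, as in \cite{CD}, and (R1) follows.
The derivative $\cF_w'(s)$ is at least $2h'(s)-\log s$ for $s<w$ and at most this for $s>w$, which gives
(R2). Finally $0\le\gamma_1\le\gamma_0$.

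(ii) Here $\mathfrak m(\beta)=2\beta_0$. The inequalities of Sidorenko and Jensen give
$\cF(W)\le(h-I/2)(\int W)$, with equality only for constants. Let $w$ maximize the strictly concave function
$h-I/2$. Then $\cF_w$ is strictly concave with $\cF_w'(w)=0$, and $\gamma_0,\gamma_1\le0$.

(iii) Let $np^2y$ be the number of common neighbors of the endpoints of $e$. Counting only those copies of
$G_2$ in which $e$ is the middle edge,
\[
  \partial_eH_\beta\le2\beta_0+6\beta_1y-2|\beta_2|\,y\big(y-1/(np^2)\big).
\]
Hence $\mathfrak m(\beta)\le2\beta_0+9\beta_1^2/(2|\beta_2|)$. If $\beta_1^2\le|\beta_2|$, then
$L_0=\exp(2\beta_0+5)$ is a ceiling. On $\{0\le W\le L_0\}$, the second derivative of $\mathsf t(G_j,\cdot)$
in a direction $U$ is at most $\se_j^2L_0^{\se_j-2}\|U\|_2^2$ in absolute value, and $I''\ge1/L_0$. For
small $|\beta_2|$, equation \eqref{eq:fixed} has a root $w$ near $\exp(2\beta_0)$. Both $\cF$ and $\cF_w$
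are then strictly concave with a critical point at $w$, and $\gamma_0,\gamma_1$ are small.

\section{The local law}\label{sec:local}

We prove Proposition \ref{prop:local} in three steps. We replace $X$ by its conditional odds, show that the
odds nearly maximize the free energy, and then use regularity.

\subsection{A counting lemma}

\begin{lemma}\label{lem:counting}
If $f$ is spread, then overwhelmingly $f(X)=f(\lambda(X))+O(n^{-c})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:counting}]
Put $\Delta(x)=f(x)-f(\lambda(x))$ and $\eta=n^{-c}$. By Lemma \ref{lem:dom} and \eqref{eq:good},
overwhelmingly $|\Delta(x)|\lesssim1$ and $|\Delta(x)-\Delta(x')|\lesssim\eta$ for all $x,x'$ within bounded
distance of $X$. For a fixed integer $r\ge1$,
\[
  \E\Delta(X)^{2r}=\sum_{B\ne\varnothing}f_B\,\E\big[(X^B-\lambda(X)^B)\,\Delta(X)^{2r-1}\big].
\]
Condition the term $B$ on $X\setminus B$ and write $\Delta_0=\Delta(X\setminus B)$. By \eqref{eq:good} and
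\eqref{eq:DLR}, the variable $X^B-\lambda(X)^B$ has conditional mean $O(\eta p^{|B|})$ and conditional
absolute mean $O(p^{|B|})$. Also
$\Delta(X)^{2r-1}=\Delta_0^{2r-1}+O(\eta(|\Delta_0|+\eta)^{2r-2})$. Summing over $B$ and using
$\av f\lesssim1$, we obtain
\[
  \E\Delta(X)^{2r}\lesssim\eta\,\E(|\Delta(X)|+\eta)^{2r-2}.
\]
H\"older's inequality gives $\E\Delta(X)^{2r}\lesssim\eta^r$. As $r$ is arbitrary,
$|\Delta(X)|\le\eta^{1/3}$ overwhelmingly.
\end{proof}

Write $\lambda=\lambda(X)$. The case $f=\partial_eH$ is the mean-field equation: overwhelmingly,
\begin{equation}\label{eq:MF}
  \log(\lambda_e/p)=\partial_eH(\lambda)+O(n^{-c})\qquad\text{for all }e.
\end{equation}

\subsection{Near-optimality of the conditional odds}

Let $\beta$ be regular. Let $S$ be either $\cE$ or the set of edges at one vertex, and put
$m=p|S|\ge n^c$. Let $H_S$ be the sum of the monomials of $H$ that meet $S$, and define
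\[
  \cL_S(u)=H_S(u)-p\sum_{e\in S}I(u_e/p).
\]
Let $\lambda'$ be obtained from $\lambda$ by setting the coordinates in $S$ to $wp$.

\begin{lemma}\label{lem:opt}
Overwhelmingly, $\cL_S(\lambda)\ge\cL_S(\lambda')-O(n^{-c}m)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:opt}]
We write $\approx$ for equality up to $O(n^{-c}m)$ on an overwhelming event. Let
$H_S^*=\sum_{e\in S}x_e\partial_eH$. By \eqref{eq:H}, the polynomials $H_S/m$ and $H_S^*/m$ are spread, and
the first remains spread if the variables in $S$ are set to $wp$. Let $X'$ be $X$ with this substitution.
Lemma \ref{lem:counting} and \eqref{eq:MF} give
\begin{equation}\label{eq:replace}
  H_S(X)\approx H_S(\lambda),\qquad H_S(X')\approx H_S(\lambda'),\qquad
  H_S^*(X)\approx\sum_{e\in S}\lambda_e\log(\lambda_e/p).
\end{equation}
Given $X\setminus S$, the law of $X\cap S$ is
\[
  \nu(y)=Z_S^{-1}p^{|y|}\exp\big(H_S(y\cup(X\setminus S))\big)\,\mathbf1_\cA(y\cup(X\setminus S)).
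\]
We bound the normalizing constant $Z_S$ from both sides.

\emph{Lower bound.} Let $y\subseteq S$ have independent edges with odds $wp$, independently of $X$. Then
\[
  Z_S=(1+wp)^{|S|}\,\E_y\big[\exp\big(H_S(y\cup(X\setminus S))-|y|\log w\big)\,
  \mathbf1_\cA(y\cup(X\setminus S))\big].
\]
The graph $y\cup(X\setminus S)$ is dominated by $\cG(n,L_0p)$. By Lemma \ref{lem:dom} and Markov's
inequality, the $y$-probability that it lies outside $\cA$ is overwhelmingly smaller than any given power of
$n$. The exponent is bounded by a power of $n$. Jensen's inequality, applied conditionally on $\cA$,
therefore gives
\begin{equation}\label{eq:Zlow}
  \log Z_S\ge wm-wm\log w+H_S(X')-O(n^{-c}m)\approx\cL_S(\lambda')+m .
\end{equation}

\emph{Upper bound.} Let $R$ contain each element of $S$ independently with probability $\eta=n^{-c_1}$,
independently of $X$. Here $c_1>0$ is small. For a graph $x$, let $\tilde x_e=x_e$ outside $S$ and
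$\tilde x_e=x_e\mathbf1_R(e)/\eta$ on $S$. Given $X$, the quantity $\partial_eT_j(\tilde X)$ is a polynomial
in the indicators of $R$ with nonnegative coefficients. Its mean is $\partial_eT_j(X)$, and its expected
derivative in $C$ is at most $\eta^{-|C|}\partial_C\partial_eT_j(X)$. For small $c_1$, Lemma \ref{lem:dom}
and \eqref{eq:KV} show that overwhelmingly
\begin{equation}\label{eq:sample}
  \max_e|\partial_eH(\tilde X)-\partial_eH(X)|\lesssim n^{-c},\quad |R|\lesssim\eta|S|,\quad
  |X\cap R|\lesssim\eta m,\quad |X\cap S|\lesssim m .
\end{equation}

Given $R$ and $X\setminus S$, define a second law $\nu'$ for the edges in $S$. First sample the edges in $R$
independently with odds $p$. This determines $\tilde x$. Then sample the edges in $S\setminus R$
independently with odds $p\exp(\partial_eH(\tilde x))$. By \eqref{eq:good} and \eqref{eq:sample},
\[
  \log\nu'(X\cap S)\approx|X\cap S|\log p+H_S^*(X)-\sum_{e\in S}\lambda_e .
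\]
The ratio $\nu'(X\cap S)/\nu(X\cap S)$ has expectation at most one, so overwhelmingly its logarithm is at
most $\log^2n$. Together with \eqref{eq:replace}, this yields
\[
  \log Z_S\le H_S(X)-H_S^*(X)+\sum_{e\in S}\lambda_e+O(n^{-c}m)\approx\cL_S(\lambda)+m .
\]
Comparison with \eqref{eq:Zlow} finishes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We work on the event that \eqref{eq:MF} and the conclusion of Lemma \ref{lem:opt} hold for all choices of
$S$. The rest of the argument is deterministic, and limits are taken along any sequence of outcomes in this
event. Put $W=\lambda/p\in[0,L_0]^\cE$, and also view $W$ as a step function on $[0,1]^2$.

\emph{The whole graph.} The case $S=\cE$ gives $\cF(W)\ge\cF(w)-o(1)$. In the cut distance, the functions
with values in $[0,L_0]$ form a compact space on which homomorphism densities are continuous \cite{Lov}.
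The functional $\int I(W)$ is lower semicontinuous, because $I$ is convex and convergence in cut norm implies
weak convergence. By (R1), $W\to w$ in cut distance. It follows that $\int W\to w$ and
$\int I(W)\le I(w)+o(1)$. Since $I''\ge1/L_0$, we obtain $\|W-w\|_2\to0$.

\emph{Single vertices.} Let $S$ be the set of edges at $v$, and let $s_v$ be the average of $W_{uv}$ over
$u$. In $H_S(pW)/m$ we can replace each factor $W_e$ with $e\notin S$ by $w$, at a cost
$O(\|W-w\|_1)+o(1)$. Using $I''\ge1/L_0$ again, Lemma \ref{lem:opt} gives, uniformly in $v$,
\[
  \cF_w(s_v)-\frac1{2L_0n}\sum_{u\ne v}(W_{uv}-s_v)^2\ge\cF_w(w)-o(1).
\]
By (R2), it follows that $\max_v\frac1n\sum_u|W_{uv}-w|\to0$.

\emph{Single edges.} In $\partial_eH(pW)$, each factor $W_{e'}$ has an endpoint outside $e$, over which we
sum. So each factor can be replaced by $w$ at a cost $o(1)$. Now \eqref{eq:MF} and \eqref{eq:fixed} give
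$\max_e|W_e-w|\to0$.

\emph{The rate.} Write $\lambda=q(\mathbf1+U)$, so that $\|U\|_\infty\to0$. We have
$\partial_eH(q\mathbf1)=\log w_n+O(1/n)$. Expanding both sides of \eqref{eq:MF} to first order gives
$\|(\Id-J)U\|_\infty\lesssim\|U\|_\infty^2+n^{-c}$. By Lemma \ref{lem:J}, $\|U\|_\infty\lesssim n^{-c}$.
\end{proof}

\section{Correlation equations}\label{sec:corr}

In this section $\beta$ is regular. We derive the equations in Section \ref{sec:derive}, solve them in
Section \ref{sec:solve}, and deduce bounds on joint cumulants of edges in Section \ref{sec:edgecum}.

\subsection{Deriving the equations}\label{sec:derive}

Let $\cR$ be a commutative unital complex Banach algebra. It may depend on $n$, and no constant will depend
on it. We allow polynomials with coefficients in $\cR$, using norms in the definitions of $\av f_C$, $D(f)$
and $f^\#$. Put $z_e=x_e/q-1$. Each polynomial has a unique expansion $g=\sum_B\hat g(B)z^B$, and we set
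$\|g\|_1=\sum_B\|\hat g(B)\|$. Since $x^B=q^{|B|}\sum_{B'\subseteq B}z^{B'}$,
\begin{equation}\label{eq:zbasis}
  \sum_{B\supseteq C}\|\hat g(B)\|\lesssim p^{|C|}\av g_C .
\end{equation}
We multiply polynomials as functions on graphs, so that $qz_e^2=(1-2q)z_e+1-q$ and
$\|z^Bz^F\|_1\lesssim p^{-|B\cap F|}$. Let $g\circ h$ be the product computed with the rule $z_e^2=0$
instead. Grouping the monomials $z^B$ of $g$ according to their intersection with a given monomial of $h$,
we obtain from \eqref{eq:zbasis} that
\begin{equation}\label{eq:overlap}
  \|gh-g\circ h\|_1\lesssim D(g)\,\|h\|_1 .
\end{equation}

Fix $\eps,C_1>0$. We consider $\cR$-valued polynomials $V$ satisfying
\begin{equation}\label{eq:tilt}
  D(V)\le n^{-\eps}\qquad\text{and}\qquad\max_x\|\exp V(x)\|\le n^{C_1},
\end{equation}
and we study the tilted moments $M(F)=\E[z^F\exp V]$, where everything is evaluated at $X$. Let
$u_e=\partial_eH-\log w_n$, so that $\lambda_e=q\exp(u_e)$. Let $c_2=\min\{c,\eps/2\}$. By Proposition
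\ref{prop:local}, \eqref{eq:good} and Lemma \ref{lem:dom}, overwhelmingly
\begin{equation}\label{eq:small}
  |u_e(x)|+\|\partial_CV(x)\|\lesssim n^{-c_2}
\end{equation}
for all $e$, all $C\ne\varnothing$ and all $x$ within bounded distance of $X$.

\begin{lemma}\label{lem:tail}
For each $A$ there is $k_0$ such that $\|M(F)\|\lesssim n^{-A}$ for all bounded $F$ with $|F|>k_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Condition on $X\setminus F$. Let $\E_q$ denote expectation over independent Bernoulli$(q)$ edges in $F$.
By \eqref{eq:DLR} and \eqref{eq:small}, the conditional expectation of $z^F\exp V$ is a bounded multiple of
\[
  \exp(V(X\setminus F))\;\E_q\Big[z^F\prod_{\varnothing\ne C\subseteq F,\ |C|\le d}(1+y_Cx^C)\Big],
  \qquad\|y_C\|\lesssim n^{-c_2},
\]
where $d$ bounds the degrees of $H$ and $V$. Expand the product. A term whose sets $C$ do not cover $F$ has
mean zero. Every other term has at least $|F|/d$ factors $y_C$, and $0\le\E_q[z^Fx^F]\le1$. Hence
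$\|M(F)\|\lesssim n^{C_1-c_2|F|/d}$.
\end{proof}

Let $\phi$ be a Taylor polynomial at $0$ of the function $s\mapsto\exp(s)/(1+q\exp(s))-1$. Its degree is
fixed, and large in terms of $A,C_1,c_2$. Its coefficients are bounded, with $\phi(0)=O(p)$ and
$\phi'(0)=1+O(p)$. Put $g_e=u_e+\partial_eV$. Define $c_e(B)$ to be the coefficient of $z^B$ in $\phi(g_e)$
when powers are computed with the product $\circ$. Then
\begin{equation}\label{eq:coeff}
  c_e(\varnothing)=\phi(\hat g_e(\varnothing)),\qquad
  c_e(\{e'\})=\phi'(\hat g_e(\varnothing))\,\hat g_e(\{e'\}),\qquad\sum_B\|c_e(B)\|\lesssim1 .
\end{equation}
We will combine this with
\begin{equation}\label{eq:ucoeff}
  \hat u_e(\varnothing)=O(1/n),\qquad\hat u_e(\{e'\})=J_{ee'},\qquad\|\partial_eV\|_1\lesssim n^{-\eps}.
\end{equation}

\begin{lemma}\label{lem:KS}
For every bounded $F$ and $e\in F$,
\begin{equation}\label{eq:KS}
  M(F)=\sum_{B:\,B\cap F=\varnothing}c_e(B)\,M\big(B\cup(F\setminus e)\big)
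  +\sum_B\rho_{e,F}(B)M(B)+O(n^{-A}).
\end{equation}
Both sums run over bounded sets, and $\sum_B\|\rho_{e,F}(B)\|\lesssim D(g_e)=o(1)$. The coefficients $c_e(B)$
and $\rho_{e,F}(B)$ depend polynomially on the coefficients of $V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:KS}]
By \eqref{eq:DLR} for a single edge, overwhelmingly
\[
  \E[z_e\exp V\mid X\setminus e]=\Big(\frac{\exp(g_e)}{1+q\exp(g_e)}-1\Big)\,\E[\exp V\mid X\setminus e].
\]
Neither $g_e$ nor $z^{F\setminus e}$ depends on the edge $e$, and $\E|z^{F\setminus e}|\lesssim1$. By
\eqref{eq:small} and the choice of $\phi$,
\[
  M(F)=\E[\phi(g_e)\,z^{F\setminus e}\exp V]+O(n^{-A}).
\]
Expand $\phi(g_e)z^{F\setminus e}$ in the basis $(z^B)$. Computing all products with $\circ$ gives the first
sum in \eqref{eq:KS}. Let $\rho_{e,F}$ be the coefficients of the difference. The bound on them follows by
applying \eqref{eq:overlap} to each multiplication by $g_e$.
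\end{proof}

\subsection{Solving the equations}\label{sec:solve}

To obtain a square system we index by ordered tuples. Fix $k_0$ and a bounded set $S$. Consider the tuples
$(e_1,\dots,e_k)$ of distinct edges outside $S$, with $1\le k\le k_0$. Define a matrix $Q_S$ on these tuples
by
\[
  (Q_Sy)(e_1,\dots,e_k)=\sum_Bc_{e_1}(B)\,y(B,e_2,\dots,e_k).
\]
The sum is over the sets $B$ disjoint from $S\cup\{e_1,\dots,e_k\}$ with $1\le|B|+k-1\le k_0$, and each $B$
is listed in a fixed order.

\begin{lemma}\label{lem:invert}
If $D(V)\le n^{-\eps}$, then $\Id-Q_S$ has a bounded inverse for large $n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:invert}]
By \eqref{eq:coeff} and \eqref{eq:ucoeff}, $Q_S=Q'+Q''+o(1)$ in norm. Here $Q'$ applies $J$ to the first
coordinate, and $Q''$ consists of the terms with $|B|\ge2$. The matrix $\Id-Q'$ has one diagonal block for
each choice of $(e_2,\dots,e_k)$, namely $\Id-J$ with the rows and columns in $S\cup\{e_2,\dots,e_k\}$
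deleted. By Lemma \ref{lem:J} its inverse is bounded, and it preserves the length of tuples. The matrix
$Q''$ is bounded and links each tuple only to strictly longer ones. Hence $((\Id-Q')^{-1}Q'')^{k_0}=0$, and
$\Id-Q'-Q''$ has a bounded inverse. This property survives a perturbation of norm $o(1)$.
\end{proof}

\begin{proposition}\label{prop:solve}
Fix $A$ and $k$. For each $V$ with $D(V)\le n^{-\eps}$ there are elements $m_V(F)\in\cR$ of bounded norm,
indexed by $|F|\le k$, such that
\[
  M(F)=m_V(F)M(\varnothing)+O(n^{-A})
\]
whenever $V$ also satisfies the second condition in \eqref{eq:tilt}. If $D(f)\le1$, then
$\tau\mapsto m_{\tau f}(F)$ is analytic on the disc $|\tau|\le n^{-\eps}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
Take $k_0\ge k$ as in Lemma \ref{lem:tail}. Write \eqref{eq:KS} for each tuple of length at most $k_0$, with
$e$ its first entry, and move the moments of order above $k_0$ into the error. This gives
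\[
  M=\widetilde QM+y\,M(\varnothing)+O(n^{-A}),
\]
where $\|\widetilde Q-Q_\varnothing\|=o(1)$ and the vector $y$ has bounded entries. By Lemma
\ref{lem:invert} we may take $m_V=(\Id-\widetilde Q)^{-1}y$ and $m_V(\varnothing)=1$. This definition uses
only $D(V)\le n^{-\eps}$. For $V=\tau f$, the entries of $\widetilde Q$ and $y$ are polynomials in $\tau$.
\end{proof}

\subsection{Joint cumulants of edges}\label{sec:edgecum}

Write $\kappa(\cdot,\dots,\cdot)$ for a joint cumulant, and $\Sigma$ for the covariance matrix of
$(X_e)_{e\in\cE}$.

\begin{proposition}\label{prop:edgecum}
We have $\|\Sigma/q-\Gamma\|\lesssim n^{-c}$. Moreover, for fixed $i,j\ge1$ and distinct edges
$e_1,\dots,e_i$,
\begin{equation}\label{eq:edgecum}
  \sum_{e_1',\dots,e_j'\in\cE}\big|\kappa(X_{e_1},\dots,X_{e_i},X_{e_1'},\dots,X_{e_j'})\big|\lesssim
  \begin{cases}p\,n^{\eps}&\text{if }i=1,\\ p^i\,n^{-c}&\text{if }i\ge2.\end{cases}
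\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:edgecum}]
Let $\cR$ be the algebra of polynomials in commuting indeterminates $(t_e)_{e\in\cE}$ modulo terms of degree
above $j$. Its norm is the sum of the absolute values of the coefficients. Take $V=\tau\sum_et_ex_e$ with
$\tau=n^{-\eps}$, where $\eps$ is small. By nilpotency, $\exp V$ and $M(\varnothing)^{-1}$ are bounded by a
power of $n$ depending only on $j$. So Proposition \ref{prop:solve} shows that
$m(F)=M(F)M(\varnothing)^{-1}$ has bounded norm for every bounded $F$.

Since $\partial_eV$ is constant, $D(g_e)=D(u_e)\lesssim n^{-c}$, with $c$ independent of $\eps$. For large
$A$, equation \eqref{eq:KS} becomes
\begin{equation}\label{eq:mKS}
  m(F)=\sum_{B:\,B\cap F=\varnothing}c_e(B)\,m\big(B\cup(F\setminus e)\big)+O(n^{-c}).
\end{equation}
We first show that $m$ nearly factorizes. Fix a bounded set $S$. For $F$ disjoint from $S$ put
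$y(F)=m(F\cup S)-m(F)m(S)$. In \eqref{eq:mKS}, the sets $B$ that meet $S$ have total weight
$O(pD(g_e))$, by \eqref{eq:zbasis}. Subtract $m(S)$ times the equation for $F$ from the equation for
$F\cup S$, using the same $e\in F$. We have $y(\varnothing)=0$, and $y(F)=O(1/n)$ for $|F|>k_0$ by Lemma
\ref{lem:tail}. Therefore $y=Q_Sy+O(n^{-c})$, and Lemma \ref{lem:invert} gives $y=O(n^{-c})$. By induction,
\begin{equation}\label{eq:factor}
  m(F)=\prod_{e\in F}m(\{e\})+O(n^{-c}).
\end{equation}

Now apply the moment--cumulant formula to the moments $m(F)$ with $F\subseteq\{e_1,\dots,e_i\}$. The result
is the tilted joint cumulant of $z_{e_1},\dots,z_{e_i}$, an element of $\cR$. Its norm is $O(1)$ if $i=1$,
and it is $O(n^{-c})$ if $i\ge2$ by \eqref{eq:factor}. Its homogeneous part of degree $j$ is
\[
  \frac{\tau^j}{q^i\,j!}\sum_{e_1',\dots,e_j'}t_{e_1'}\cdots t_{e_j'}\,
  \kappa(X_{e_1},\dots,X_{e_i},X_{e_1'},\dots,X_{e_j'}).
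\]
The cumulant is symmetric in $e_1',\dots,e_j'$, so the norm of this sum is the left side of
\eqref{eq:edgecum} times $\tau^j/(q^ij!)$. Since $\eps$ can be arbitrarily small, \eqref{eq:edgecum} follows.

For the covariance take $j=1$, so that all products of two indeterminates vanish. Then
\[
  m(\{e\})=\E z_e+\frac\tau q\sum_{e'}\Sigma_{ee'}t_{e'},
\]
and $\E z_e=O(n^{-c})$ by the local law. By \eqref{eq:factor}, $m(B)=O(n^{-c})$ for $|B|\ge2$. Also
$\hat g_e(\varnothing)=\tau t_e+O(1/n)$. So \eqref{eq:coeff} and \eqref{eq:mKS} give
\[
  m(\{e\})=\tau t_e+\sum_{e'}J_{ee'}\,m(\{e'\})+O(n^{-c}).
\]
The linear part of this equation says that $\|(\Id-J)\Sigma/q-\Id\|\lesssim n^{-c+\eps}$. Lemma \ref{lem:J}
completes the proof.
\end{proof}

\section{Variances and central limit theorems}\label{sec:clt}

Theorem \ref{thm:var} will follow from Proposition \ref{prop:edgecum}, and Theorem \ref{thm:clt} from the
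scalar case of Proposition \ref{prop:solve}.

\subsection{The variance formula}

We expand $f$ in the Appell polynomials of the law of $X$; see \cite{GS} for background.

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $\Lambda(s)=\log\E\exp(s\cdot X)$, and let $A_F$ be the coefficient of $s^F$ in
$\exp(s\cdot X-\Lambda(s))$. Then $A_\varnothing=1$, and $\E A_F=0$ for $F\ne\varnothing$. Multiplying by
$\exp\Lambda(s)$ gives $X^B=\sum_{F\subseteq B}A_F\,\E X^{B\setminus F}$. Hence
\[
  f(X)-\E f(X)=\sum_{k\ge1}\frac1{k!}\sum_{e_1,\dots,e_k\text{ distinct}}
  a_k(e_1,\dots,e_k)\,A_{\{e_1,\dots,e_k\}} .
\]
Note that $a_k$ vanishes on tuples with a repeated edge.

The moment $\E[A_FA_{F'}]$ is the coefficient of $s^F(s')^{F'}$ in
$\exp(\Lambda(s+s')-\Lambda(s)-\Lambda(s'))$. It is therefore a sum over the partitions of the disjoint
union $F\sqcup F'$ in which every block meets both sides. Each partition contributes the product of the
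joint cumulants of its blocks.

Fix $k,k'$ and such a partition of the $k+k'$ positions. It defines a kernel indexed by a $k$-tuple and a
$k'$-tuple of distinct edges. Applying \eqref{eq:edgecum} to each block, its absolute row sums are
$O(p^kn^\eps)$ and its absolute column sums are $O(p^{k'}n^\eps)$. If some block contains two positions from
the same side, then one of these two bounds holds with $n^{-c}$ in place of $n^\eps$. By the Schur test,
such a partition contributes
\[
  O\big(n^{-c}\,p^{k/2}\|a_k\|_2\;p^{k'/2}\|a_{k'}\|_2\big)
\]
to the variance. The remaining partitions are the $k!$ perfect matchings with $k=k'$. Together they
contribute $\sum_k\frac1{k!}a_k^\top\Sigma^{\otimes k}a_k$. The symmetric matrix $\Sigma/q-\Gamma$ has
spectral norm $O(n^{-c})$, and the eigenvalues of $\Gamma$ are bounded away from $0$ and $\infty$. So the
main term in the theorem has order $\sum_kp^k\|a_k\|_2^2$, and all errors are $O(n^{-c})$ times this.
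\end{proof}

\subsection{Normal approximation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We may assume that $f$ has no constant term and that $D(f)=1$. If $f$ has degree $d$, then
$p^d\le\av f\le p\sum_e\av f_{\{e\}}\le n^2$ and $\max|f|\le n^{d+2}$.

Apply Proposition \ref{prop:solve} with $\cR=\mathbb C$, and put $g(\tau)=\sum_F\hat f(F)m_{\tau f}(F)$.
On the disc $|\tau|\le n^{-\eps}$ this function is analytic, and $|g|\lesssim\av f$ by \eqref{eq:zbasis}.
If $\tau$ lies in this disc and is purely imaginary, or if $|\tau|\le n^{-d-3}$, then $|\exp(\tau f)|\le2$.
In both cases,
\begin{equation}\label{eq:ode}
  \E[f\exp(\tau f)]=g(\tau)\,\E\exp(\tau f)+O(n^{-A}).
\end{equation}

(a) For $|\tau|\le n^{-d-3}$ we have $|\E\exp(\tau f)|\ge\frac12$. Divide \eqref{eq:ode} by this quantity.
Cauchy's estimate on the small disc gives
\begin{equation}\label{eq:cumg}
  \kappa_k(f(X))=g^{(k-1)}(0)+O(n^{-A+k(d+3)}).
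\end{equation}
Cauchy's estimate on the large disc gives $|g^{(k-1)}(0)|\lesssim n^{(k-1)\eps}\av f$. Take $A$ large and
rename $\eps$.

(b) By (a), the $k$th cumulant of $f(X)/\sigma$ is $O(n^{3-k\eps})$, which tends to zero for all $k>3/\eps$.
Janson's theorem \cite[Theorem 1]{Jan88} states that a sequence with mean $0$ and variance $1$, whose
cumulants of all sufficiently high orders tend to zero, converges to $\cN(0,1)$ in law and in all moments.

(c) Put $\delta=n^{2\eps}\av f/\sigma^3$. We may assume that $\delta\le1$. Then $\sigma$ and $\delta$ lie
between fixed powers of $n$, so the error $O(n^{-A'})$ below has $A'$ as large as we wish. Let $\chi$ be the
characteristic function of $(f(X)-\E f(X))/\sigma$. For $|\tau|\le n^{-\eps}/2$ we have
$g(\tau)=g(0)+g'(0)\tau+O(n^{2\eps}\av f|\tau|^2)$. By \eqref{eq:ode} and \eqref{eq:cumg},
\[
  \chi'(t)=\big(-t+O(\delta t^2)\big)\chi(t)+O(n^{-A'}),\qquad0\le t\le n^{-\eps}\sigma/2 .
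\]
By (a), $\sigma^2\lesssim n^\eps\av f$, so $1/\delta\lesssim n^{-\eps}\sigma$. For a small constant $c_3$,
the equation therefore holds on $[0,c_3/\delta]$, and there the coefficient of $\chi$ has real part at most
$-t/2$. As in Tikhomirov's method \cite{Tik}, we solve the linear equation for $\chi(t)-\exp(-t^2/2)$ to get
\[
  |\chi(t)-\exp(-t^2/2)|\lesssim\int_0^t\exp\Big(\frac{s^2-t^2}4\Big)
  \big(\delta s^2\exp(-s^2/2)+n^{-A'}\big)\,ds\lesssim\delta t^3\exp(-t^2/4)+tn^{-A'} .
\]
Esseen's smoothing inequality on $[-c_3/\delta,c_3/\delta]$ now gives $\dK(f)\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counts}]
For $\sE$, the vector $a_1$ is constant. For $\deg_v$, it lies in the range of $P_0+P_1$, with
$\|a_1\|_2^2=n-1$ and $\|P_0a_1\|_2^2\le2$. Theorem \ref{thm:var} gives the two variances. In both cases
$D(f)=1$ and $\av f\asymp\sigma^2$, so Theorem \ref{thm:clt}(c) gives the rates.

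If $F$ is a copy of a subgraph of $G$, then $\E\partial_F\sN_G(X)\asymp\Psi_G/\Psi_F$, because
$\E X^B\asymp p^{|B|}$ for bounded $B$. The number of copies of $F$ has order $n^{\sv_F}$. Hence
$\Var\sN_G(X)\asymp\sum_{F\subseteq G}\Psi_G^2/\Psi_F\asymp\Psi_G^2/\Phi_G$. By \eqref{eq:count},
$\av{\sN_G}\le\Psi_G$ and $D(\sN_G)\lesssim\Psi_G/\Phi_G$, which gives the last rate.
\end{proof}

\section{Maximum likelihood}\label{sec:mle}

We first bound the Fisher information from below, for every $\beta\in\Theta$. We then prove Theorems
\ref{thm:mle} and \ref{thm:lower}.

\subsection{A reverse Poincar\'e inequality}

Put $\cD_k(f)=p^k\sum_{|F|=k}\E(\partial_Ff(X))^2$. The two-edge computation in the next proof is the
Bochner identity of \cite{BCDP}.

\begin{lemma}\label{lem:reverse}
Let $\beta\in\Theta$, and let $f$ be a polynomial whose coefficients are bounded by a power of $n$. Then
$\sum_{k\ge1}\cD_k(f)\lesssim\Var f(X)$, up to a negligible additive error.
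\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:reverse}]
We omit negligible errors. Let $\xi_e=X_e-(1-X_e)\lambda_e(X)$ and $\Xi=\sum_e\xi_e\,\partial_ef(X)$.
By \eqref{eq:DLR}, $\E[\xi_eg]=\E[X_e\partial_eg]$ for polynomially bounded $g$. Hence
\begin{equation}\label{eq:pair}
  \E[\Xi\,(f-\E f)]=\sum_e\E[X_e(\partial_ef)^2]\gtrsim\cD_1(f).
\end{equation}

Next we bound $\E\Xi^2$. The diagonal terms sum to $\sum_e\E[\lambda_e(\partial_ef)^2]\lesssim\cD_1(f)$.
For $e\ne e'$, condition on $x=X\setminus\{e,e'\}$ and evaluate all of the following at $x$. Put
$\omega=\exp(\partial_e\partial_{e'}H)$. The four states of the two edges have weights
$1,\lambda_e,\lambda_{e'},\lambda_e\lambda_{e'}\omega$, whose sum is $1+O(p)$. The weighted sum of
$\xi_e\xi_{e'}\partial_ef\,\partial_{e'}f$ over these states equals
\[
  \lambda_e\lambda_{e'}\big[\omega\,(\partial_e\partial_{e'}f)^2+(1-\omega)\,\partial_ef\,\partial_{e'}f\big].
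\]
Since $X=x$ with conditional probability $1-O(p)$, \eqref{eq:good} shows that the off-diagonal terms sum to
at most a constant times
\[
  \cD_2(f)+p^2\,\E\sum_{e\ne e'}|\partial_e\partial_{e'}H(X)|\,|\partial_ef(X)|\,|\partial_{e'}f(X)| .
\]
For each $e$, the polynomial $p\sum_{e'}\partial_e\partial_{e'}H^\#$ is spread by \eqref{eq:H}, so it is
overwhelmingly bounded. Using $2|ab|\le a^2+b^2$, the last term is therefore $O(\cD_1(f))$. By
\eqref{eq:pair} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:interp}
  \cD_1(f)^2\lesssim\Var f(X)\,\big(\cD_1(f)+\cD_2(f)\big).
\end{equation}

We now prove $\cD_1(f)\lesssim\Var f(X)$ by induction on the degree. The induction hypothesis, applied to
each $\partial_ef$, gives $\cD_2(f)\lesssim p\sum_e\Var\partial_ef(X)\le\cD_1(f)$. Then \eqref{eq:interp}
completes the step. Applying the result to each $\partial_Ff$ gives $\cD_{k+1}(f)\lesssim\cD_k(f)$ for all
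$k\ge1$.
\end{proof}

Fix a copy $F_i\subseteq\cE$ of each motif $G_i$. Put $\theta_i=n^2p/\Psi_{G_i}$ and
\[
  U_{ij}(b)=\theta_i^{-1}\,\E_b[\partial_{F_i}T_j(X)].
\]
Order the motifs by their numbers of edges. Then $U(b)$ is triangular with diagonal entries $\aut(G_i)$.
Its entries are bounded, by \eqref{eq:count} and domination, so its inverse is bounded too. For a unit
vector $a$, Lemma \ref{lem:reverse} and invariance under vertex permutations give
\[
  \Var_b(a\cdot T)\gtrsim\sum_i\Psi_{G_i}\theta_i^2\,(U(b)a)_i^2\gtrsim r_n^2 .
\]
By the remark on uniformity in Section \ref{sec:conv}, each $\beta\in\Theta$ has a neighborhood on which,
for large $n$,
\begin{equation}\label{eq:info}
  a^\top\cI(b)\,a\gtrsim r_n^2|a|^2\qquad\text{for all }a\in\R^{K+1}.
\end{equation}

\subsection{Consistency and asymptotic normality}

\begin{proof}[Proof of Theorem \ref{thm:mle}]
(a) Let $b$ lie on the sphere of radius $r_n^{-1}\log n$ around $\beta$. The Hessian of $\log Z$ is $\cI$.
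By \eqref{eq:info},
\[
  \E_\beta\exp\Big(\frac{\ell(b)-\ell(\beta)}2\Big)=\frac{Z((b+\beta)/2)}{\sqrt{Z(b)Z(\beta)}}
  \le\exp(-\Omega(\log^2n)).
\]
So $\ell(b)<\ell(\beta)-1$ overwhelmingly. The Lipschitz constant of $\ell$ is bounded by a power of $n$.
A union bound over a net of polynomial size shows that overwhelmingly $\ell<\ell(\beta)$ on the whole sphere.
The function $\ell$ is concave, and strictly concave near $\beta$. It therefore has a unique maximizer, which
lies inside the sphere.

(b) Write $\cI=\cI(\beta)$ and $S_n=\cI^{-1/2}(T(X)-\E T(X))$, and let
$\psi_n(u)=\log\E\exp(u\cdot S_n)$. Fix $u\ne0$ and put $a=\cI^{-1/2}u$ and $f=a\cdot T$. Then
$\Var f(X)=|u|^2$. By \eqref{eq:info}, $|a|\lesssim n^{-c}$, so $D(f)\lesssim n^{-c}$ and
$\av f\lesssim n^2$. Theorem \ref{thm:clt}(b) shows that $\kappa_i(f(X))\to0$ for each $i\ge3$.

Taylor's theorem for $s\mapsto\log Z(\beta+sa)$ gives
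\[
  \psi_n(u)=\sum_{i=2}^{k-1}\frac{\kappa_i(f(X))}{i!}+\frac{\kappa_k^*}{k!},
\]
where $\kappa_k^*$ is the $k$th cumulant of $f$ under $\mu_{\beta+s_na}$ for some $s_n\in[0,1]$. Since
$\beta+s_na\to\beta$, Theorem \ref{thm:clt}(a) gives $|\kappa_k^*|\lesssim n^{3-c(k-1)}$. Taking $k$ large, we
conclude that $\psi_n(u)\to|u|^2/2$ for every $u$.

It follows that $S_n\Rightarrow\cN(0,\Id)$. The moment generating functions are entire and locally uniformly
bounded, so by Vitali's theorem the convergence of $\psi_n$ holds locally uniformly with all derivatives.
Now
\[
  \ell(\beta+\cI^{-1/2}u)-\ell(\beta)=u\cdot S_n-\psi_n(u).
\]
By concavity, the maximizer $\hat u=\cI^{1/2}(\hat\beta-\beta)$ equals $S_n+o_\P(1)$, and the maximum equals
$|S_n|^2/2+o_\P(1)$. This proves both limit laws, and tightness follows from \eqref{eq:info}. Finally,
$\cI^{-1/2}\cI(\hat\beta)\cI^{-1/2}=\nabla^2\psi_n(\hat u)\to\Id$ in probability.
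\end{proof}

\subsection{Sharpness of the threshold}

We construct a field of directions along which the information is small, and integrate by parts along it as
in the van Trees inequality \cite{GL}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $i$ with $n^4p^2/\Psi_{G_i}=r_n^2$. Let $a(b)$ be $\aut(G_i)$ times the $i$th column of $U(b)^{-1}$.
It is smooth and bounded, and $a_i(b)=1$. We claim that, on a small ball around $\beta$ and for large $n$,
\begin{equation}\label{eq:direction}
  \Var_b(a(b)\cdot T)\lesssim1+r_n^2,\qquad|\nabla a(b)|\lesssim1 .
\end{equation}
By Section \ref{sec:conv}, it suffices to check this along sequences $b\to\beta$.

For the first bound, apply Theorem \ref{thm:var} to $f=a(b)\cdot T$ and group the sets $F$ by isomorphism
type. Only subgraphs of motifs contribute. A connected one is itself a motif, so by the choice of $a(b)$ we
have $\E_b\partial_Ff=0$ unless $F\cong G_i$. That type contributes $O(\Psi_{G_i}\theta_i^2)=O(r_n^2)$.
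If $F$ is disconnected, then each of its components $F'$ has $\Psi_{F'}\ge n^2p$, so $\Psi_F\ge n^4p^2$.
By \eqref{eq:count}, its type contributes at most a constant times $\Psi_F(n^2p/\Psi_F)^2\le1$.

For the second bound, it suffices to bound the derivatives
$\partial U_{lj}/\partial b_k=\Cov_b(\theta_l^{-1}\partial_{F_l}T_j,T_k)$. The polynomial
$\theta_l^{-1}\partial_{F_l}T_j$ is a combination, with bounded total weight, of the monomials
$x^B/p^{|B|}$, where $B$ is empty or a copy of a subgraph of a motif. For nonempty $B$ we have
$\Phi_B=n^2p$. Invariance under vertex permutations and Corollary \ref{cor:counts} give
\[
  \frac{|\Cov_b(X^B,T_k)|}{p^{|B|}}\lesssim\frac{|\Cov_b(\sN_B,T_k)|}{\Psi_B}
  \lesssim(n^2p)^{-1/2}(n^2p)^{1/2}=1 .
\]
This proves \eqref{eq:direction}.

Let $\pi$ be a probability density which is the square of a smooth function. Take its support to be a ball
of diameter at most one, contained in both the given neighborhood and the ball above. Draw $b$ from $\pi$,
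and then draw $X$ from $\mu_b$. Define
\[
  \zeta=\frac{\operatorname{div}_b\big(a(b)\pi(b)\mu_b(X)\big)}{\pi(b)\mu_b(X)}
  =\operatorname{div}a+a\cdot\nabla\log\pi+a\cdot\big(T(X)-\E_bT\big).
\]
By \eqref{eq:direction}, $\E\zeta^2\lesssim1+r_n^2$. Let $t(X)$ be the point nearest to $\tilde\beta_i(X)$ in
the range of $b_i$, so that $|t(X)-b_i|\le\min\{|\tilde\beta(X)-b|,1\}$. Integration by parts in $b$ gives
\[
  \E[(t(X)-b_i)\,\zeta]=\E[a_i(b)]=1 .
\]
By the Cauchy--Schwarz inequality, $\E(t(X)-b_i)^2\gtrsim1/(1+r_n^2)$, which is the stated bound. If
\eqref{eq:threshold} fails, then $r_n\le1$ and this bound does not tend to zero. An estimator that is
consistent at every point of the support of $\pi$ would contradict it, by dominated convergence.
\end{proof}

\end{document}
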